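# A Short Proof of the Shrinkage Principle for Robust Low-Rank Matrix Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Wang and Zhu showed that nuclear-norm penalized least squares attains sub-Gaussian error rates on heavy-tailed data, once the data have been shrunk. We give a short proof of their main theorem. One singular value inequality and one application of Cauchy–Schwarz yield the Frobenius and nuclear norm bounds together, with constant 16, over every Schatten-$q$ ball with $0\le q\le 1$. The argument has no model subspaces, no cone condition and no low-rank approximation of the target. We also derive the rates for sparse regression, compressed sensing, matrix completion and multi-task regression from a single exponential moment estimate. No restricted eigenvalue theorem is imported, and neither peeling nor Talagrand's concentration inequality is used.

**Keywords:** Shrinkage, Heavy-Tailed Data, Trace Regression, Nuclear Norm, Mirsky's Inequality.

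## 1 Introduction

A few extreme observations can ruin a least-squares fit. Fan, Wang and Zhu (2016), henceforth FWZ, found a simple remedy in trace regression: pull large observations toward the origin, then run nuclear-norm penalized least squares unchanged. Their main theorem (Theorem 1) bounds the error of the resulting estimator. Their Theorems 2–5 apply it to four models. Our numbering refers to the arXiv preprint.

The usual route to such a bound is that of Negahban and Wainwright (2011) and Negahban et al. (2012). One cuts the spectrum of the target at a threshold, builds subspaces from the leading singular vectors, and uses decomposability to confine the error to an approximate cone. One then bounds a rank and a spectral tail, solves a quadratic inequality, tunes the threshold, and returns to the cone for the nuclear norm. Koltchinskii, Lounici and Tsybakov (2011) reach the same subspaces through the subdifferential. The scheme remains in use; see Marushkevych, Pina and Podolskij (2026) and Peng et al. (2026).

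Each application also needs a curvature bound. FWZ import three, from Oliveira (2016) and Negahban and Wainwright (2011, 2012). Later work on heavy-tailed matrix recovery, such as Minsker (2018), Yu, Sun and Zhou (2024) and Liu and Weng (2024), obtains improvements for other estimators. The last of these describes the current pattern of proof: a cone inequality, followed by restricted strong convexity established by peeling.

The closest antecedent of our argument is Oymak et al. (2011). They used an inequality of Mirsky (1960) to transfer guarantees for constrained $\ell_1$ minimization to matrices, and we borrow this idea. Their explicit bounds still split the spectrum into a head and a tail, as does the penalized analysis of Wang, Zhang and Wang (2019). Our observation is that the split is unnecessary. A weighted sum of the two errors is bounded directly by a multiple of its own square root.

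For the applications, it then suffices to check curvature on one level set of that sum. There it follows from the gradient bound, applied a second time with random signs as responses. The devices in this part are known:

- Localization by convexity appears in van de Geer (2008) and Alquier, Cottet and Lecué (2019).
- Truncation and contraction are applied to quadratic forms by van de Geer and Muro (2014); see also Klopp (2014).
- Davenport et al. (2014) obtain tail bounds by applying contraction inside high moments.
- Our exponential moment estimate follows Ahlswede and Winter (2002), Catoni (2012) and Minsker (2018).

Section 2 fixes the setting and Section 3 states the results. Appendix A contains the proofs. Theorem 1 is proved in full generality. Some of the applications in FWZ are printed with hypotheses or thresholds that differ from those used in their proofs. We follow the proofs and flag each case, and Appendix B shows that the printed versions fail.

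## 2 Models and methodology

### 2.1 Generic Notations

We write $\|\cdot\|_{op}$, $\|\cdot\|_F$, $\|\cdot\|_N$ and $\|\cdot\|_{\max}$ for the operator, Frobenius, nuclear and entrywise maximum norms, and $\langle A,B\rangle=\operatorname{Tr}(A^TB)$. Singular values $\sigma_j(A)$ are listed in decreasing order. The dilation
$$H(A)=\begin{pmatrix}0&A\\A^T&0\end{pmatrix}$$
has eigenvalues $\pm\sigma_j(A)$, completed by zeros. The letters $u,v$ always denote unit vectors. We set $\|x\|_{\psi_2}=\sup_u\sup_{l\ge1}l^{-1/2}\|u^Tx\|_{L^l}$.

Throughout, $d_1,d_2\ge2$ and $D=d_1+d_2$. The constants $c,C$ depend only on the constants in the hypotheses, including those implicit in $\asymp$.

### 2.2 Trace Regression

We observe independent pairs $(X_i,Y_i)$, $i\le N$, with
$$Y_i=\langle X_i,\Theta^*\rangle+\epsilon_i,\qquad E(\epsilon_i\mid X_i)=0 .$$
The target $\Theta^*\in\mathbb R^{d_1\times d_2}$ satisfies
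$$\sum_j\sigma_j(\Theta^*)^q\le\rho \tag{2.1}$$
for some $q\in[0,1]$ and $\rho>0$, where $0^0=0$.

The linear model is the case of diagonal $d\times d$ matrices, with diagonals $x_i$ and $\theta^*$. In multi-task regression we instead observe $n$ independent pairs with $y_i=\Theta^{*T}x_i+\epsilon_i$ and $E(\epsilon_i\mid x_i)=0$.

### 2.3 The Robust Quadratic Loss

Given a matrix $\widehat\Sigma_{YX}$ and a symmetric matrix $\widehat\Sigma_{XX}$, put
$$Q(\Theta)=\operatorname{vec}(\Theta)^T\widehat\Sigma_{XX}\operatorname{vec}(\Theta),\qquad F(\Theta)=\tfrac12Q(\Theta)-\langle\widehat\Sigma_{YX},\Theta\rangle+\lambda\|\Theta\|_N .$$
The estimator $\widehat\Theta$ minimizes $F$ over a convex set $\mathcal S$ containing $\Theta^*$, and $\widehat\Delta=\widehat\Theta-\Theta^*$. The negative gradient of the loss at $\Theta^*$ is
$$G=\widehat\Sigma_{YX}-\operatorname{mat}\big(\widehat\Sigma_{XX}\operatorname{vec}(\Theta^*)\big).$$
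Expanding the square shows that $F(\Theta^*+\Delta)\le F(\Theta^*)$ is equivalent to
$$Q(\Delta)-2\langle G,\Delta\rangle\le2\lambda\big(\|\Theta^*\|_N-\|\Theta^*+\Delta\|_N\big).\tag{2.2}$$

To *shrink* $z$ at level $\tau$ in a norm $\|\cdot\|$ is to replace it by $\tilde z=(1\wedge\tau/\|z\|)z$. For scalars this is truncation. In the applications, $\widehat\Sigma_{YX}$ and $\widehat\Sigma_{XX}$ are sample moments of the shrunk data, so
$$Q(\Delta)=\frac1N\sum_i\langle\tilde X_i,\Delta\rangle^2,\qquad G=\frac1N\sum_i\big(\tilde Y_i-\langle\tilde X_i,\Theta^*\rangle\big)\tilde X_i .$$
The design is left unchanged unless we say otherwise. For multi-task regression we multiply the objective of FWZ by $d_2$. Our $\lambda$ is then their $d_2\lambda_N$, and
$$Q(\Delta)=\frac1n\sum_i\|\Delta^T\tilde x_i\|_2^2,\qquad G=\frac1n\sum_i\tilde x_i(\tilde y_i-\Theta^{*T}\tilde x_i)^T .$$

## 3 Main results

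We begin with the main theorem, which is deterministic.

**Theorem 1.** *Assume (2.1). Let $\kappa,\lambda>0$ and $t=\lambda/\kappa$. Suppose that $F(\Theta^*+\Delta)\le F(\Theta^*)$ and*
$$Q(\Delta)-2\langle G,\Delta\rangle\ge\kappa\|\Delta\|_F^2-\lambda\|\Delta\|_N .\tag{3.1}$$
*Then*
$$J(\Delta):=\|\Delta\|_F^2+t\|\Delta\|_N\le16\rho\,t^{2-q}.$$
*In particular, if $Q(\widehat\Delta)\ge\kappa\|\widehat\Delta\|_F^2$ and $\lambda\ge2\|G\|_{op}$, then*
$$\|\widehat\Delta\|_F^2\le16\rho\Big(\frac\lambda\kappa\Big)^{2-q},\qquad\|\widehat\Delta\|_N\le16\rho\Big(\frac\lambda\kappa\Big)^{1-q}.$$

The last assertion is Theorem 1 of FWZ, with explicit constants. If $\lambda=0$, its hypotheses and (2.2) give $\widehat\Delta=0$ directly.

To apply the theorem, we isolate what shrinkage provides. Let $0<\omega\le1$ and $p\ge p_1+p_2$. Call a random $p_1\times p_2$ matrix $W$ *regular* with constant $A$ if, for all $u,v$,
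$$|E\,u^TWv|\le A\omega,\qquad E\Big[(u^TWv)^2\exp\Big(\frac{\omega\|W\|_{op}}{Ap}\Big)\Big]\le A^2 .\tag{3.2}$$
Increasing $A$ preserves this property.

**Lemma 1.** *Let $W_1,\dots,W_n$ be independent and regular with constant $A$, and let $\overline W$ be their average. With $\beta=n\omega/(Ap)$,*
$$P\big(\|\overline W\|_{op}>10A\omega\big)\le E\exp\big\{\beta(\|\overline W\|_{op}-10A\omega)\big\}\le p\,e^{-8n\omega^2/p}.$$

**Lemma 2.** *In each of the following cases, $W$ is regular with $A\le C$.*

*(a) **Sub-Gaussian design.** Here $W=x(\tilde y-m)^T$, where $x$ is a function of $X$, $m=E(y\mid X)$, and $y$ is shrunk in $\ell_2$ at level $\tau\asymp\sqrt p/\omega$. We assume $\|x\|_{\psi_2},\|m\|_{\psi_2}\le K$ and, for some $k>1$, $\sup_v\|E[(v^Ty)^2\mid X]\|_{L^k}\le K$.*

*(b) **Singleton design.** Here $W=(\tilde Y-E(Y\mid X))X$, where $X$ is uniform on $\{\sqrt{p_1p_2}\,e_je_l^T\}$ and $Y$ is truncated at $\tau\asymp1/\omega$. We assume $E(Y^2\mid X)\le K$.*

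*(c) **Bounded moment design.** Here $W=\tilde x\tilde y^T-Exy^T$, where $x$ and $y$ are shrunk in $\ell_4$ at levels $\tau_1,\tau_2\asymp(p/\omega^2)^{1/4}$. We assume $E(u^Tx)^4\le K$ and $E(v^Ty)^4\le K$ for all $u,v$.*

We say that the estimator *attains rate $\omega$* if
$$\|\widehat\Delta\|_F^2\le C\rho\,\omega^{2-q}\quad\text{and}\quad\|\widehat\Delta\|_N\le C\rho\,\omega^{1-q}.$$
Below, $\nu$ is any sufficiently large constant, and the constants $c,C$ in the theorems may depend on it.

The confidence parameter is $\delta\ge1$; smaller values give vacuous statements. FWZ fix $\delta$ before choosing thresholds and sample-size constants. We display the dependence on $\delta$ by including it in $\omega$. In Theorems 2(a) and 3 we keep their standing assumption $\rho>1$.

### 3.1 Linear Model

Here $\mathcal S$ consists of the diagonal matrices, so the two error norms are $\ell_2$ and $\ell_1$.

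**Theorem 2.** *Assume $Ex_ix_i^T\succeq\kappa_{\mathcal L}I$ with $\kappa_{\mathcal L}>0$. Let $\omega=\sqrt{\delta\log d/N}$ and $\lambda=\nu\omega$. In either of the following cases, the estimator attains rate $\omega$ with probability at least $1-2d^{1-\delta}$.*

*(a) **Sub-Gaussian design.** We have $\|x_i\|_{\psi_2}\le\kappa_0$, $E|Y_i|^{2k}\le M$ for some $k>1$, and $\rho\omega^{2-q}\le c$. The responses are truncated at $\tau\asymp1/\omega$.*

*(b) **Bounded moment design.** We have $\|\theta^*\|_1\le R$, $Ex_{ij}^4\le M$, $EY_i^4\le M$ and $\omega\le1$. The responses and design entries are truncated at levels $\asymp\omega^{-1/2}$.*

**Remark 1.** In (b), FWZ use the eigenvalue condition without listing it. Their condition $\rho\omega^{1-q}\le c$ is not needed.

### 3.2 Matrix Compressed Sensing

**Theorem 3.** *Assume $\|\operatorname{vec}(X_i)\|_{\psi_2}\le\kappa_0$, $E\operatorname{vec}(X_i)\operatorname{vec}(X_i)^T\succeq\kappa_{\mathcal L}I$, and $E|Y_i|^{2k}\le M$ for some $k>1$. Let $\omega=\sqrt{D/N}$ and $\lambda=\nu\omega$, and truncate the responses at $\tau\asymp1/\omega$. If $\rho\omega^{2-q}\le c$, the estimator attains rate $\omega$ with probability at least $1-2e^{-D}$.*

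**Remark 2.** FWZ also require the design to be Gaussian.

### 3.3 Matrix Completion

Let $X_i$ be uniform on $\{\sqrt{d_1d_2}\,e_je_l^T\}$, and let $\mathcal S=\{\Theta:\|\Theta\|_{\max}\le R/\sqrt{d_1d_2}\}$ with $R\ge1$.

**Theorem 4.** *Assume $E(\epsilon_i^2\mid X_i)\le M$ and $\omega=\sqrt{\delta D\log D/N}\le1$. Let $\lambda=\nu R\omega$, and truncate the responses at $\tau\asymp R/\omega$. The estimator attains rate $R\omega$ with probability at least $1-2D^{1-\delta}$. The constants do not depend on $R$.*

**Remark 3.** FWZ state an $L^k$ bound on the conditional variance, but their proof uses the uniform bound assumed here. Their additional error terms involving $R^2/N$ do not arise.

### 3.4 Multi-Task Regression

**Theorem 5.** *Assume $Ex_ix_i^T\succeq\kappa_{\mathcal L}I$, $Ey_iy_i^T\preceq RI$ and $\omega=\sqrt{\delta D\log D/n}\le c$. Let $\lambda=\nu\omega$. In either of the following cases, the estimator attains rate $\omega$ with probability at least $1-2D^{1-\delta}$.*

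*(a) **Sub-Gaussian design.** We have $\|x_i\|_{\psi_2}\le\kappa_0$. The coordinates of $\epsilon_i$ are uncorrelated given $x_i$, and $E[E(\epsilon_{ij}^2\mid x_i)^k]\le M$ for some $k>1$. The responses are shrunk in $\ell_2$ at level $\asymp(n/(\delta\log D))^{1/2}$.*

*(b) **Bounded moment design.** We have $E(u^Tx_i)^4\le M$ and $E(v^Ty_i)^4\le M$ for all $u,v$. Both vectors are shrunk in $\ell_4$ at levels $\asymp(n/(\delta\log D))^{1/4}$.*

**Remark 4.** Replacing $\delta$ by $1+4\delta/\nu^2$ gives the parametrization of FWZ. Their printed thresholds have an extra factor $D$ in the denominator, which is absent from their proof. Their proof of (b) also uses the fourth moment of $y_i$, which their statement omits.

## A Proofs

### Proof of Theorem 1

Let $a_j=\sigma_j(\Theta^*)$ and $b_j=\sigma_j(\Delta)$. Mirsky's inequality states that
$$\|\Theta^*+\Delta\|_N\ge\sum_j|a_j-b_j|.\tag{A.1}$$
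Combine (2.2) with (3.1), add $2\lambda\|\Delta\|_N$ to both sides, and divide by $\kappa$. With (A.1) this gives
$$J(\Delta)\le2t\sum_j\big(a_j+b_j-|a_j-b_j|\big)=4t\sum_j a_j\wedge b_j .$$
For $a,b\ge0$ we have $(a\wedge b)^2\le a^qb^{2-q}\le t^{-q}a^q(b^2+tb)$, because $t^qb^{1-q}\le b+t$. Since $\sum_j(b_j^2+tb_j)=J(\Delta)$, Cauchy–Schwarz yields
$$J(\Delta)\le4t^{1-q/2}\sqrt{\rho\,J(\Delta)},$$
that is, $J(\Delta)\le16\rho t^{2-q}$. The last assertion follows because $2\langle G,\widehat\Delta\rangle\le\lambda\|\widehat\Delta\|_N$.

For completeness, we include the classical proof of (A.1). Split $H(\Theta^*+\Delta)=P_+-P_-$ into its positive and negative parts. The matrix $B=H(\Theta^*)+P_-=H(-\Delta)+P_+$ dominates both $H(\Theta^*)$ and $H(-\Delta)$. By the min–max principle, each ordered eigenvalue of $B$ is at least the corresponding eigenvalue of either matrix. Dilations have trace zero, so
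$$\|\Theta^*+\Delta\|_N=\operatorname{Tr}P_+=\operatorname{Tr}B\ge\sum_j\big[a_j\vee b_j+(-a_j)\vee(-b_j)\big]=\sum_j|a_j-b_j|.\qquad\square$$

### Proof of Lemma 1

Put $s=\omega/(Ap)$ and $H_i=H(W_i)$. The inequality $e^z\le1+z+z^2e^{|z|}$ gives
$$e^{sH_i}\preceq I+sH_i+s^2e^{s\|W_i\|_{op}}H_i^2,\qquad H_i^2=\operatorname{diag}(W_iW_i^T,\,W_i^TW_i).$$
Summing the second bound in (3.2) over an orthonormal basis of vectors $v$, or of vectors $u$, shows that $E[e^{s\|W_i\|_{op}}H_i^2]\preceq A^2pI$. Hence
$$Ee^{sH_i}\preceq(1+sA\omega+s^2A^2p)I\preceq e^{2\omega^2/p}I .$$
The Golden–Thompson inequality states that $\operatorname{Tr}e^{U+V}\le\operatorname{Tr}(e^Ue^V)$ for symmetric $U,V$ (Bhatia, 1997, Section IX.3). Using it to remove one independent summand at a time, we obtain
$$Ee^{\beta\|\overline W\|_{op}}\le E\operatorname{Tr}e^{s\sum_iH_i}\le p\,e^{2n\omega^2/p}.$$
Multiply by $e^{-10\beta A\omega}=e^{-10n\omega^2/p}$ and apply Markov's inequality. $\square$

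### Proof of Lemma 2

(a) We have $EW=Ex(\tilde y-y)^T$ and $|v^T(\tilde y-y)|\le|v^Ty|\,\|y\|_2/\tau$. Conditioning on $X$ and applying Hölder's inequality gives $E(u^Tx)^2(v^Ty)^2\le C$. Also $E\|y\|_2^2\le Kp$. By Cauchy–Schwarz,
$$|Eu^TWv|\le C\sqrt p/\tau\le C\omega .$$

Next let $U=1+(\|x\|_2^2+\|m\|_2^2)/p$. Then $U-1$ is an average of $p$ squares of sub-Gaussian variables, some possibly zero. Jensen's inequality therefore gives $Ee^{cU}\le C$. Moreover,
$$\frac{\omega\|W\|_{op}}p\le\frac\omega p\|x\|_2(\tau+\|m\|_2)\le CU,\qquad E\big[(v^T(\tilde y-m))^2\mid X\big]\le4E\big[(v^Ty)^2\mid X\big].$$
By conditioning and Hölder's inequality again, the second expectation in (3.2) is at most
$$4K\,\big\|(u^Tx)^2e^{CU/A}\big\|_{L^{k/(k-1)}}.$$
By Cauchy–Schwarz this is bounded uniformly over all large $A$, so (3.2) holds for a large constant $A$.

(b) Let $z=u^TXv$, so that $Ez^2=1$. Then
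$$|Eu^TWv|\le E(Y^2|z|)/\tau\le C\omega,\qquad E(u^TWv)^2\le4K .$$
Since $\|W\|_{op}\le(\tau+\sqrt K)\sqrt{p_1p_2}\le Cp/\omega$, the exponential factor in (3.2) is at most $e$ for large $A$.

(c) We have $\tilde x\tilde y^T=w\,xy^T$ with $0\le w\le1$. By Markov's inequality,
$$P(w\ne1)\le Kp_1/\tau_1^4+Kp_2/\tau_2^4\le C\omega^2 .$$
Since $E(u^Tx)^2(v^Ty)^2\le K$, Cauchy–Schwarz gives $|Eu^TWv|\le C\omega$, and we have $E(u^TWv)^2\le4K$. Finally,
$$\|W\|_{op}\le(p_1p_2)^{1/4}\tau_1\tau_2+\sqrt K\le Cp/\omega,$$
and we conclude as in (b). $\square$

### Proof of Theorems 2(a), 3 and 4

In Theorem 4, divide the responses, the parameter, $\tau$ and $\lambda$ by $R$. This replaces $\rho$ by $\rho R^{-q}$ and reduces the claim to $R=1$. For that model, set $\kappa_{\mathcal L}=1$.

In all three cases $\omega\le1$, provided $c\le1$. Let $\alpha$ denote $d^{1-\delta}$, $e^{-D}$ and $D^{1-\delta}$ respectively.

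**The gradient.** We claim that for a constant $C_0$ and some $\beta>0$,
$$E\exp\{\beta(\|G\|_{op}-C_0\omega)\}\le\alpha .\tag{A.2}$$
For matrix completion, this follows from Lemmas 1 and 2(b) with $p=D$.

In the other two models $\kappa_{\mathcal L}\|\Theta^*\|_F^2\le EY_i^2\le M^{1/k}$, so $m=\langle X_i,\Theta^*\rangle$ has bounded sub-Gaussian norm. Lemmas 1 and 2(a) thus apply to each scalar $u^TGv$, with $p=2$, $x=u^TX_iv$ and $y=Y_i$. We bound the exponential of a maximum by the sum of the exponentials.

- In the linear model, $\|G\|_{op}=\max_j|G_{jj}|$. The sum is at most $2d^{1-4\delta}\le\alpha$.
- In compressed sensing, $\|G\|_{op}\le2\max|u^TGv|$ over a product of two $1/4$-nets, with at most $9^D$ pairs (Vershynin, 2018, Sections 4.2 and 4.4). The sum is at most $2\cdot9^De^{-4D}\le\alpha$.

This proves (A.2).

Now let $\eta_i$ be independent random signs, independent of the data, and put $G_0=N^{-1}\sum_i\eta_iX_i$. This is the matrix $G$ for the same design with target $0$, responses $\eta_i$ and threshold $1/\omega\ge1$. So, after enlarging $C_0$, (A.2) also holds for $G_0$, with some exponent $\beta_0>0$.

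**The level set.** Put $\kappa=\kappa_{\mathcal L}/4$, $t=\lambda/\kappa$ and $r=17\rho t^{2-q}$. Define
$$T=\{\Delta:\ \Theta^*+\Delta\in\mathcal S,\ J(\Delta)=r\}.$$
It suffices to prove (3.1) on $T$. Indeed, suppose that $J(\widehat\Delta)\ge r$. Then $\gamma\widehat\Delta\in T$ for some $\gamma\in(0,1]$, and $F(\Theta^*+\gamma\widehat\Delta)\le F(\Theta^*)$ by convexity. Theorem 1 gives $r\le16\rho t^{2-q}$, a contradiction. Thus $J(\widehat\Delta)<r$, which is the desired conclusion. We may assume that $T$ is nonempty.

Let $\phi(z)=z^2\wedge4$. For $\Delta\in T$ we have
$$E\phi(\langle X_i,\Delta\rangle)\ge2\kappa\|\Delta\|_F^2 .\tag{A.3}$$
In matrix completion, $|\langle X_i,\Delta\rangle|\le2$, so the left side equals $\|\Delta\|_F^2$. In the other models, $\phi(z)\ge z^2-z^4$ bounds it below by $\kappa_{\mathcal L}\|\Delta\|_F^2-16\kappa_0^4\|\Delta\|_F^4$. This gives (A.3), because $\|\Delta\|_F^2\le r$ and the condition $\rho\omega^{2-q}\le c$ makes $r$ small.

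Define
$$Z=\sup_{\Delta\in T}\Big|\frac1N\sum_i\big[\phi(\langle X_i,\Delta\rangle)-E\phi(\langle X_i,\Delta\rangle)\big]\Big| .$$
We use symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12). For independent $X_i$, a bounded $L$-Lipschitz $\phi$ with $\phi(0)=0$, and any convex increasing $\Phi\ge0$, they state that
$$E\Phi(Z)\le E\Phi\Big(4L\sup_{\Delta\in T}|\langle G_0,\Delta\rangle|\Big).$$
Here $L=4$, and $\|\Delta\|_N\le r/t$ on $T$. The right side is therefore at most $E\Phi(16r\|G_0\|_{op}/t)$. Take $\Phi(z)=\exp\{\beta_0(tz/(16r)-C_0\omega)\}$. By (A.2) for $G_0$ and for $G$, and Markov's inequality, with probability at least $1-2\alpha$ we have
$$Z\le16C_0\omega r/t\qquad\text{and}\qquad\|G\|_{op}\le C_0\omega .$$
Choose $\nu\ge18C_0$, so that $18C_0\omega/t\le\kappa$. Since $z^2\ge\phi(z)$, on this event every $\Delta\in T$ satisfies
$$Q(\Delta)-2\langle G,\Delta\rangle\ge2\kappa\|\Delta\|_F^2-18C_0\omega r/t\ge2\kappa\|\Delta\|_F^2-\kappa r=\kappa\|\Delta\|_F^2-\lambda\|\Delta\|_N .$$
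This is (3.1). $\square$

### Proof of Theorem 2(b)

Apply Lemmas 1 and 2(c), with $p=2$, to each entry of
$$V_1=\frac1N\sum_i(\tilde x_i\tilde Y_i-Ex_iY_i),\qquad V_2=\frac1N\sum_i(\tilde x_i\tilde x_i^T-Ex_ix_i^T).$$
Outside an event of probability at most $4d^{2-4\delta}\le d^{1-\delta}$, all entries are at most $C\omega$ in absolute value. Identify diagonal matrices with vectors. Since $G=V_1-V_2\theta^*$, we get
$$\|G\|_{\max}\le C\omega,\qquad Q(\widehat\Delta)\ge\kappa_{\mathcal L}\|\widehat\Delta\|_2^2-C\omega\|\widehat\Delta\|_1^2 .$$

For large $\nu$ we have $\lambda\ge2\|G\|_{\max}$. Then (2.2) and $Q\ge0$ give $-\lambda\|\widehat\Delta\|_1\le2\lambda(2R-\|\widehat\Delta\|_1)$, so $\|\widehat\Delta\|_1\le4R$. As in Loh and Wainwright (2012), this bound lets the penalty absorb the quadratic remainder:
$$Q(\widehat\Delta)-2\langle G,\widehat\Delta\rangle\ge\kappa_{\mathcal L}\|\widehat\Delta\|_2^2-C(4R+2)\omega\|\widehat\Delta\|_1 .$$
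For large $\nu$ this implies (3.1), and Theorem 1 applies. $\square$

### Proof of Theorem 5

First, $\kappa_{\mathcal L}\|\Theta^*v\|_2^2\le E(v^Ty_i)^2\le R$, so $\|\Theta^*\|_{op}\le C$.

Take $p=2D$. Let $\bar x_i$ be $x_i$ shrunk in $\ell_4$ at a level $\asymp(p/\omega^2)^{1/4}$, with $\bar x_i=\tilde x_i$ in case (b). By Lemmas 1 and 2(c),
$$V=\frac1n\sum_i(\bar x_i\bar x_i^T-Ex_ix_i^T)\quad\text{satisfies}\quad\|V\|_{op}\le C\omega\le\kappa_{\mathcal L}/2,$$
except with probability at most $2D^{1-4\delta}\le D^{1-\delta}$. In both cases $\tilde x_i\tilde x_i^T\succeq\bar x_i\bar x_i^T$. Hence $Q(\Delta)\ge\frac12\kappa_{\mathcal L}\|\Delta\|_F^2$ for all $\Delta$.

In case (a), $m=\Theta^{*T}x_i$ is sub-Gaussian, and
$$E[(v^Ty_i)^2\mid x_i]=(v^Tm)^2+\sum_jv_j^2E(\epsilon_{ij}^2\mid x_i)$$
is bounded in $L^k$ by the triangle inequality. So Lemma 2(a) applies to the summands of $G$.

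In case (b),
$$G=\frac1n\sum_i(\tilde x_i\tilde y_i^T-Ex_iy_i^T)-V\Theta^*,$$
and Lemma 2(c) applies to the summands of the first term.

In either case, Lemma 1 gives $\|G\|_{op}\le C\omega\le\lambda/2$ outside one further event of probability at most $D^{1-\delta}$. Theorem 1 completes the proof. $\square$

## B Why the printed hypotheses need correction

These examples are not used in the proofs. They show that the changes noted in Remarks 1, 3 and 4 correct statements that fail as printed.

Take $q=0$, $\rho=2$ and a large fixed $\delta$. If $\widehat\Theta$ is interior to $\mathcal S$, first-order optimality gives
$$\|G\|_{op}\le\lambda+\|\widehat\Sigma_{XX}\|_{op}\|\widehat\Delta\|_F .\tag{B.1}$$
So whenever $\widehat\Sigma_{XX}$ is bounded, attaining rate $\omega$ forces $\|G\|_{op}\le C\omega$.

**The eigenvalue condition.** The design $x_i=0$ satisfies every moment bound and carries no information about the target.

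**The conditional variance in matrix completion.** Let $d_1=d_2=d$ and $R=2$, and let every entry of $\Theta^*$ equal $1/d$. Let the noise be a random sign times $d^{1/(2k)}$ in the first row, and zero elsewhere. Then $E[E(\epsilon_i^2\mid X_i)^k]=1$.

Fix $d$ and let $N\to\infty$. Truncation becomes inactive, $\widehat\Sigma_{XX}\to I$, and the claimed bound would make $\widehat\Theta$ interior. Thus (B.1) would give $N\|G\|_{op}^2\le Cd\log d$ with high probability. But the first row of $\sqrt N\,G$ converges in law to $\mathcal N(0,d^{1/k}I_d)$, whose squared norm is of order $d^{1+1/k}$. This is a contradiction for large $d$.

**The multi-task thresholds.** Let $d_1=d_2=d\to\infty$, $n\asymp d^{3/2}$ and $\Theta^*=e_1e_1^T$. Let all coordinates of $x_i$ and $\epsilon_i$ be independent random signs. With either set of printed thresholds, $\tilde x_i\tilde y_i^T=w_ix_iy_i^T$ with $\max_iw_i=O(d^{-1/4}/\sqrt{\log d})$.

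The unshrunk vectors are sub-Gaussian and $n\gg d$, so their sample second moment matrices have operator norm $O_P(1)$. By Cauchy–Schwarz, $\|\widehat\Sigma_{YX}\|_{op}=O_P(\max_iw_i)$. This is of smaller order than $\lambda\asymp d^{-1/4}\sqrt{\log d}$. Hence $\widehat\Theta=0$ with probability tending to one, and the error stays at $1$ although $\omega\to0$.

**The fourth moment of the response.** Let $d_1=d_2=2$ and $\Theta^*=0$, and let $x_i$ consist of independent random signs. Put $y_i=(x_{i1}\zeta_i,0)^T$, where $\zeta_i$ is independent of $x_i$, centered, bounded below, and satisfies $P(\zeta_i>z)\asymp z^{-5/2}$ for large $z$. All the printed moment conditions hold.

With $\tau_1,\tau_2\asymp n^{1/4}$ and $n$ large, $G_{11}=n^{-1}\sum_i\zeta_i\wedge\tau_2$. Its mean has absolute value $\asymp n^{-3/8}$, and its standard deviation is $O(n^{-1/2})$. Since $\omega\asymp n^{-1/2}$, (B.1) rules out rate $\omega$.
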